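\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\avg}{avg}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary proof of the fixed point theorem for $L^1$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Bader--Gelander--Monod fixed point theorem for L-embedded Banach spaces, including its optimal norm bound. The appeal to the Ryll-Nardzewski theorem is replaced by an inequality between finite averages and the choice of a finite subcover. The proof uses no extreme points, Baire category, minimal invariant sets or measure theory.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $V$ is \emph{L-embedded} if $V^{**}=V\oplus V_0$ for a subspace $V_0$ such that $\|v+u\|=\|v\|+\|u\|$ for all $v\in V$ and $u\in V_0$. Examples are $L^1$ spaces, preduals of von Neumann algebras and reflexive spaces. An \emph{isometry of $V$ preserving $A$} is a distance-preserving bijection $g\colon V\to V$ with $gA=A$. Other readings of this phrase are treated in Section~\ref{s:remarks}.

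\begin{theorem}[Bader, Gelander and Monod \cite{BGM}]
Let $A$ be a non-empty bounded subset of an L-embedded Banach space $V$. Then there is a point of $V$ fixed by every isometry of $V$ preserving $A$. Moreover, one can choose a fixed point which minimises $\sup_{a\in A}\|v-a\|$ over all $v\in V$.
\end{theorem}

Among its consequences is Losert's solution of the derivation problem \cite{Lo}, with an optimal constant.

\subsection*{Known proofs}
The proof in \cite{BGM} shows in a few lines that the minimisers form a non-empty weakly compact convex set. It then quotes the Ryll-Nardzewski theorem \cite{RN}, which carries most of the difficulty. There are three established ways to supply that step.

\begin{itemize}
\item Ryll-Nardzewski's own approach is probabilistic and relies on measure theory.
\item The short geometric proof of Namioka and Asplund \cite{NA}, recommended in \cite{BGM}, first establishes dentability. It applies Baire's theorem to the closure of the set of extreme points. It then uses the Krein--Milman theorem, Milman's converse and a convex hull construction to cut off a piece of small diameter.
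\item The dynamical proofs pass to a minimal invariant set and apply Baire's theorem or fragmentability. They finish with extreme points, with Furstenberg's theorem on distal systems, or with the normal structure of norm-compact sets. See \cite{GD,GM,Wi}, and \cite{GM} for the contributions of Glasner, Hansel--Troallic, Namioka and Veech. Wi\'snicki \cite{Wi} obtains a nonlinear extension of the Theorem in this way.
\end{itemize}

The simplest complete proofs of the Theorem that I know combine \cite{BGM} with \cite{NA} or \cite{GD}.

\subsection*{What is new}
The contribution of this note is the proof of the Lemma in Section~\ref{s:lemma}, which I have not found in the literature. The statement of the Lemma is known: it is the step for which Namioka and Asplund need dentability. Here the dentability argument and the three theorems behind it are replaced by the chain of inequalities \eqref{e:chain} and a finite subcover. No other theorem is quoted in their place.

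The whole proof of the Theorem quotes only the following facts, all of which the earlier proofs also need.

\begin{itemize}
\item \emph{Hahn--Banach.} For each vector $x$ of a normed space there is a linear functional $f$ with $\|f\|\le1$ and $f(x)=\|x\|$. Norm-closed subspaces are weakly closed.
\item \emph{Alaoglu.} Bounded weak*-closed subsets of a dual space are weak*-compact.
\item \emph{Mazur--Ulam.} A distance-preserving bijection of a normed space is affine over $\mathbf R$.
\end{itemize}

The last fact is unnecessary when the isometries are given as affine maps, as in the applications to derivations.

Several ideas are borrowed. The first step of Section~\ref{s:thm} is the argument of \cite{BGM}, reproduced in full. The second is the Markov--Kakutani averaging argument, used as in \cite{NA}. The use of random products of the maps goes back to Ryll-Nardzewski. Comparing a distance function with maxima of linear functionals is suggested by Neveu's proof of vector-valued martingale convergence \cite[Chapter~V]{Ne}. The end of Section~\ref{s:lemma} imitates Borel's proof that an interval is not a null set.

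\section{A fixed point of the average is a common fixed point}\label{s:lemma}

We write $\avg_s$ for the arithmetic mean over $s\in S$, $B(z,r)$ for an open ball, and $\one_U$ for the indicator function of $U$.

\begin{lemma}
Let $C$ be a bounded, weakly compact, convex subset of a real normed space $X$. Let $S$ be a non-empty finite set of affine distance-preserving maps $C\to C$. If $b\in C$ satisfies $b=\avg_s sb$, then $sb=b$ for all $s\in S$.
\end{lemma}

The idea is that if $b$ is not fixed, a long random product of elements of $S$ rarely sends $b$ into a given small ball, or even into a suitable weakly open set around that ball. This contradicts compactness.

\begin{proof}
Suppose not, and define $r>0$ by $4r=\avg_s\|sb-b\|$. For $n\ge1$ and any function $\varphi\colon X\to\mathbf R$, put
\[
M_n\varphi=\frac1{|S|^n}\sum_{s_1,\dots,s_n\in S}\varphi(s_1\cdots s_nb).
\]
Every word $w=s_1\cdots s_n$ is affine and preserves distances, so
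\begin{equation}\label{e:tree}
\avg_s wsb=wb,\qquad \avg_s\|wsb-wb\|=4r.
\end{equation}
By the first identity, $M_n\varphi$ is non-decreasing in $n$ whenever $\varphi$ is convex.

\medskip
\noindent\textbf{Claim.} \emph{For every $z\in X$ and $\eps>0$ there is a weakly open set $U\supseteq B(z,r)$ such that $M_k\one_U\le\eps$ for all large $k$.}

\medskip
Let $\theta(x)=\|x-z\|$. By \eqref{e:tree}, the number $\avg_s\theta(wsb)$ is at least $\theta(wb)$, by convexity, and at least $4r-\theta(wb)$, by the triangle inequality. Hence it is also at least $2r$. Averaging over the words $w$ of length $k$ gives
\begin{equation}\label{e:gain}
M_k\max(\theta,2r)\le M_{k+1}\theta .
\end{equation}

The sequence $(M_k\theta)$ is bounded, so we can fix $n$ such that $M_k\theta\le M_n\theta+r\eps$ for all $k$. For each of the finitely many words $w$ of length $n$, choose a functional $f_w$ with $\|f_w\|\le1$ and $f_w(wb-z)=\|wb-z\|$. Set
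\[
\varphi(x)=\max_w f_w(x-z),\qquad U=\{x\in X:\varphi(x)<r\}.
\]
The function $\varphi$ is convex and weakly continuous, with $\varphi\le\theta$ and $M_n\varphi=M_n\theta$. In particular, $U$ is weakly open and contains $B(z,r)$.

We have $\varphi+r\one_U\le\max(\theta,2r)$, because the left side is less than $2r$ on $U$ and at most $\theta$ off $U$. For $k\ge n$ we also have $M_n\theta=M_n\varphi\le M_k\varphi$. Together with \eqref{e:gain}, this yields
\begin{equation}\label{e:chain}
M_n\theta+rM_k\one_U\;\le\;M_k(\varphi+r\one_U)\;\le\;M_{k+1}\theta\;\le\;M_n\theta+r\eps
\end{equation}
for all $k\ge n$, and the Claim follows.

\medskip
Let $K$ be the intersection of $C$ with the closed linear span of the countably many points $wb$. Then $K$ is weakly compact, is norm-separable, and contains every $wb$. Choose a norm-dense sequence $z_1,z_2,\dots$ in $K$, and let $U_j$ be given by the Claim for $z=z_j$ and $\eps=2^{-j}$. The sets $U_j$ cover $K$, so finitely many of them, $U_1,\dots,U_N$, already do. For large $k$ we get
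\[
1\le\sum_{j=1}^N M_k\one_{U_j}\le\sum_{j=1}^N2^{-j}<1,
\]
a contradiction.
\end{proof}

\section{Proof of the Theorem}\label{s:thm}

\noindent\emph{Step 1: the minimisers.}
For $x\in V^{**}$ let $R(x)=\sup_{a\in A}\|x-a\|$. Each sublevel set $\{R\le t\}$ is an intersection of closed balls, so it is bounded, convex and weak*-compact. Intersecting these nested non-empty sets over $t>\inf R$, we see that the set $C$ of minimisers of $R$ is non-empty, bounded, convex and weak*-compact.

Since $A\subseteq V$, we have
\[
R(v+u)=R(v)+\|u\|\qquad(v\in V,\ u\in V_0),
\]
and therefore $C\subseteq V$. Thus $C$ is also the set of minimisers of $R$ on $V$. It is weakly compact, because the weak* topology of $V^{**}$ induces the weak topology on $V$.

\medskip
\noindent\emph{Step 2: the fixed point.}
From now on regard $V$ as a real space, which does not change its weak topology. Let $G$ be the group of isometries of $V$ preserving $A$. Each $g\in G$ satisfies $R(gv)=R(v)$, so it maps $C$ into $C$. It is affine and norm-continuous, hence weakly continuous.

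Let $S\subseteq G$ be finite and non-empty, and define $T\colon C\to C$ by $Tx=\avg_s sx$. Take any $x\in C$ and put $x_n=\frac1n(x+Tx+\dots+T^{n-1}x)\in C$. Then
\[
Tx_n-x_n=\tfrac1n(T^nx-x)\longrightarrow0,
\]
so any weak cluster point $b\in C$ of $(x_n)$ satisfies $Tb=b$. By the Lemma, $b$ is fixed by every element of $S$.

The weakly closed sets $\{x\in C:gx=x\}$, for $g\in G$, therefore have the finite intersection property. By compactness they have a common point. This point is fixed by $G$ and minimises $R$ on $V$. \qed

\section{Remarks}\label{s:remarks}

Neither remark is needed for the proof above.

\subsection*{Non-surjective maps}
Step 2 applies to any family of affine distance-preserving maps $g\colon V\to V$ with $gC\subseteq C$. This inclusion holds whenever $gA\supseteq A$, since then $R(gv)\le R(v)$. So one point of $C$ is fixed by all affine distance-preserving maps with $gA\supseteq A$, surjective or not. Passing to inverses, the same point is fixed by all bijective isometries with $gA\subseteq A$.

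Maps that are neither surjective nor affine cannot be allowed in general. On real $L^1[0,1]$, let $A$ consist of the constant functions $0$ and $1$, and consider Alspach's map \cite{Al}:
\[
(\Phi f)(t)=
\begin{cases}
\min\{2f(2t),1\}, & t<1/2,\\
\max\{2f(2t-1)-1,0\}, & t\ge1/2.
\end{cases}
\]
It preserves distances and fixes both points of $A$. But it moves the constant $1/2$, which is the only fixed point of the $A$-preserving isometry $f\mapsto1-f$.

\subsection*{The general Ryll-Nardzewski theorem}
The same argument proves that theorem in full. Let $C$ be a non-empty weakly compact convex subset of a Hausdorff locally convex space; such a set is bounded. Let $G$ be a semigroup of weakly continuous affine maps $C\to C$. Assume that for any $x\ne y$ in $C$ there is a continuous seminorm $p$ with $\inf_{g\in G}p(gx-gy)>0$.

In the proof of the Lemma, if $s_0b\ne b$ for some $s_0\in S$, choose such a $p$ for the pair $s_0b,b$. Use $p$ in place of the norm, take functionals with $|f_w|\le p$, and put
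\[
4r=\inf_{w\in G}\avg_s p(wsb-wb)>0.
\]
The second identity in \eqref{e:tree} becomes the inequality ``$\ge$'', which is all that was used. The set $K$ is separable for $p$, and the rest of the proof is unchanged. Step 2 then gives a point of $C$ fixed by $G$.

\end{document}
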